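\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Main Result}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Total variation distance for discretely observed Lévy processes:\\ the exact order of the Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to universal multiplicative constants, the total variation distance between $n$ increments of a real Lévy process and a Gaussian sample. The result holds for every Lévy triplet, every mesh, every sample size and every nondegenerate Gaussian law. The distance is governed by two truncated cumulants, by an explicit integral over the jumps that exceed the size of a typical increment, and by a high-frequency term. The last term cannot be omitted in general, but it is negligible under weak conditions, for instance for every unimodal Lévy density. When the jumps are bounded by the standard deviation of an increment, we also find the exact constant. This sharpens the bounds of Carpentier, Duval and Mariucci and closes the gaps between them.
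\end{abstract}

\section{Introduction}

Lévy processes are the basic continuous-time models with jumps; see \cite{Sato} for the theory and \cite{CT} for applications. Their small jumps are usually infinitely many and cannot be simulated one at a time, so they are often replaced by a Brownian motion with the same variance. Asmussen and Rosiński \cite{AR} characterized when this is justified in the sense of weak convergence. A statistician who holds $n$ increments needs to know more: can any test notice the substitution? The answer is given by the total variation distance between the two samples, and our purpose is to compute its order.

For a single increment, Liese \cite{Liese} gave a bound that treats the diffusion and the jumps separately, and Mariucci and Reiß \cite{MR} proved a Gaussian approximation in total variation in the presence of a Brownian component. Arizmendi and Jaramillo \cite{AJ} bounded the Kolmogorov distance in terms of the fourth cumulant. For $n$ increments, the best result we know of is due to Carpentier, Duval and Mariucci \cite{CDM}, whose arXiv numbering we follow. Let $X$ have triplet $(b,\Sigma^2,\nu)$, with $\nu$ supported in $[-\eps,\eps]$. Write $s^2$ for the variance of $X_\Delta$ and $\kappa_k$ for the cumulants of $X_\Delta/s$. Their Theorem 2 states that
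\begin{equation}\label{cdm}
\big\|X_\Delta^{\otimes n}-\No(\E X_\Delta,s^2)^{\otimes n}\big\|_{TV}\le C\Big(\sqrt{n(\kappa_3^2+\kappa_4^2)}+\frac1n\Big).
\end{equation}
It requires $\eps\lesssim s/\sqrt{\log n}$, $\Delta\nu(\R)\ge24\log n$, and $L^2$ bounds on the tails of the first $401\log n$ derivatives of the characteristic function. Their Theorem 3 admits larger jumps, at the price of the probability that one of them occurs. Their lower bounds (Theorems 4 and 5) use a different cut-off, of order $s\log^2n$, and do not show that the cumulant term is the right rate when it is small. So the true rate, the effect of jumps between the two cut-offs, and the role of the regularity assumption were left open.

We treat an arbitrary Lévy process. Put $\sigma^2(u)=\int_{|x|\le u}x^2\nu(dx)$. The standard deviation is replaced by the scale
\begin{equation}\label{defs}
s:=\sup\{u\ge0:\ u^2\le\Delta(\Sigma^2+\sigma^2(u))\}.
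\end{equation}
If $s>0$, let $\bar\nu(B)=\Delta\nu(sB)$ be the rescaled Lévy measure and let $\kappa_k=\int_{|x|\le1}x^k\bar\nu(dx)$ for $k\ge3$. Let $\Phi$ be the standard normal distribution function, let $z_n=\Phi^{-1}(1-\frac1{2n})$, and set
\begin{equation}\label{defJ}
J_n:=n\int_{|x|>1}\Phi(|x|-z_n)\,\bar\nu(dx)+\bigg(n\iint_{|x|,|y|>1}e^{|xy|}\,\Phi(z_n-|x|-|y|)\,\bar\nu(dx)\bar\nu(dy)\bigg)^{1/2}.
\end{equation}
Finally, the \emph{roughness} $\varrho_n$, defined in \eqref{defrho}, measures the part of the law of $X_\Delta/s$ that lies at frequencies above $\kappa_4^{-1/2}$. We write $A\asymp B$ if $cB\le A\le CB$ with universal constants $c,C>0$.

\begin{result}\label{main1}
For every Lévy process, every $\Delta>0$ with $s>0$ and every $n\ge1$,
\[
\inf_{m\in\R,\,v>0}\big\|X_\Delta^{\otimes n}-\No(m,v^2)^{\otimes n}\big\|_{TV}\ \asymp\ 1\wedge\Big(\sqrt n\,(|\kappa_3|+\kappa_4)+J_n+\varrho_n\Big).
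\]
If $s=0$, the left-hand side is $\asymp1$. The term $\varrho_n$ can be deleted if $\nu$ has a unimodal density, that is, one that is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$.
\end{result}

The unimodal case includes all self-decomposable laws and their truncations. Much weaker conditions for deleting $\varrho_n$ are given in Proposition \ref{rough}. In the setting of \eqref{cdm} one has $J_n=0$, and we also obtain the constant. Here is a simplified version.

\begin{result}\label{main2}
Let $\nu$ be supported in $[-\eps,\eps]$, with $\eps^2\le\Delta(\Sigma^2+\sigma^2(\eps))$. Suppose that $\Sigma\ge\sigma(\eps)$ or that $\nu$ has a unimodal density. Let $D_n$ be the left-hand side of \eqref{cdm} and let $\I=\sum_{k\ge3}\kappa_k^2/k!$. Then, for all $n\ge1$,
\[
D_n\asymp1\wedge\sqrt{n(\kappa_3^2+\kappa_4^2)}\qquad\text{and}\qquad\Big|D_n-\big(2\Phi(\tfrac12\sqrt{n\I})-1\big)\Big|\le C\sqrt\I\,(1+n\I).
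\]
\end{result}

In particular $D_n\sim\sqrt{n\I/(2\pi)}$ when $n\to\infty$ and $n\I\to0$.

The proof rests on a norm that linearizes the distance between $n$-samples. An error costs $\sqrt n$ times its weighted $L^2$ norm or $n$ times its $L^1$ norm, whichever is cheaper. We measure the first-order term of the Lévy--Khintchine expansion in $L^2$ and the remainder, which is quadratically small, in $L^1$. One derivative of the characteristic function then suffices, and no logarithm appears.

Notation is fixed below. Section \ref{sec:gauss} contains the upper bound, the matching lower bound and examples. Section \ref{sec:TV} compares two Lévy processes. The proofs are in Section \ref{sec:proofs}, with technical lemmas in Appendix \ref{appA} and facts about product measures in Appendix \ref{appB}.

\subsubsection*{Statistical setting and notation}

We write $X\sim(b,\Sigma^2,\nu)$ if $\E e^{itX_1}=\exp\big(ibt-\frac12\Sigma^2t^2+\int(e^{itx}-1-itx\1_{|x|\le1})\nu(dx)\big)$, and we set $b(u)=b+\int x(\1_{|x|\le u}-\1_{|x|\le1})\nu(dx)$. The object of study is
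\[
D_n(m,v):=\big\|X_\Delta^{\otimes n}-\No(m,v^2)^{\otimes n}\big\|_{TV},\qquad m\in\R,\ v>0,
\]
where $X_\Delta^{\otimes n}$ is the law of $n$ independent copies of $X_\Delta$. For a finite signed measure $R$, let $\|R\|=|R|(\R)$ and $\hat R(t)=\int e^{itx}R(dx)$. Thus $\|P-Q\|_{TV}=\frac12\|P-Q\|$. Integrable functions are identified with measures. We put $G=\No(0,1)$, and $\|\cdot\|_q$ is the norm of $L^q(G)$.

The scale $s$ is finite because $\sigma^2(u)=o(u^2)$ at infinity. The function $F(u)=(\Delta(\Sigma^2+\sigma^2(u)))^{1/2}$ is nondecreasing, so $s\le F(s)\le F(F(s))$, and therefore $s=F(s)$. If $\nu$ is supported in $[-\eps,\eps]$ and $\eps\le F(\eps)$, then $s^2$ and $\Delta b(s)$ are the variance and the mean of $X_\Delta$.

Suppose $s>0$. Let $P$ be the law of $(X_\Delta-\Delta b(s))/s$. Its triplet is $(0,a^2,\bar\nu)$, where $a^2=\Delta\Sigma^2/s^2$ and
\begin{equation}\label{norm1}
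a^2+\int_{|x|\le1}x^2\bar\nu(dx)=1 .
\end{equation}
Let $\bar\nu_>$ be the restriction of $\bar\nu$ to $\{|x|>1\}$ and let $\lambda$ be its mass. Then $P=P_0*\Pi$, where $P_0$ has triplet $(0,a^2,\bar\nu-\bar\nu_>)$ and $\Pi$ is compound Poisson with Lévy measure $\bar\nu_>$.

Call a Borel function $g:\R\to[-1,1]$ \emph{admissible} if $\|g\|_2^2\le1/n$, and define the norm
\[
\|R\|_{[n]}:=\sup\Big\{n\int g\,dR:\ g\text{ admissible}\Big\}.
\]
Fix once and for all a smooth even function $\chi$ with $\1_{[-1,1]}\le\chi\le\1_{[-2,2]}$. Let $K$ be the Schwartz function with $\hat K=\chi$, and put $K_T(x)=TK(Tx)$ and $K_\infty=\delta_0$. The roughness is
\begin{equation}\label{defrho}
\varrho_n:=\|P-P*K_T\|_{[n]},\qquad T:=\kappa_4^{-1/2}\in[1,\infty].
\end{equation}
We have $\varrho_1=\|P-P*K_T\|$ and, by Lemma \ref{lem:norm}, $\sqrt n\,\varrho_1\le\varrho_n\le n\varrho_1$. The letters $c,C$ denote positive universal constants that may vary between occurrences.

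\section{Gaussian approximation in total variation distance}\label{sec:gauss}

When $s>0$, set
\[
\theta:=\frac{|m-\Delta b(s)|+|v-s|}{s},\qquad r_n:=\sqrt n\,(\theta+|\kappa_3|+\kappa_4)+J_n+\varrho_n .
\]

\subsection{Upper bound results}

\begin{theorem}\label{UB}
Let $X$ be any Lévy process and let $\Delta>0$ be such that $s>0$. Then $D_n(m,v)\le Cr_n$ for all $n\ge1$, $m\in\R$ and $v>0$.
\end{theorem}

The roughness vanishes if $\kappa_4=0$. Otherwise it can be estimated as follows. Here $U_I$ is the uniform law on a bounded interval $I$ of length $|I|>0$.

\begin{proposition}\label{rough}
Let $s>0$ and $\kappa_4>0$.
\begin{enumerate}
\item[(i)] Suppose that $\bar\nu\ge\int U_I\,\pi(dI)$ for a $\sigma$-finite measure $\pi$ on intervals, possibly zero. Let $V=a^2+\int(|I|^2\wedge\kappa_4)\,\pi(dI)$. Then $\varrho_1\le Ce^{-cV/\kappa_4}$.
\item[(ii)] Suppose that $\nu(dx)\ge f(x)dx$ with $f\ge0$ unimodal, possibly zero. Let
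\[W=\frac{\Delta}{s^2}\Big(\Sigma^2+\int_{-s}^sx^2f(x)dx\Big)\in[0,1].\]
Then $\varrho_1\le Ce^{-cW^2/\kappa_4}$.
\item[(iii)] There is a universal $C_0$ with the following property. If $k\ge1$ is an integer and $X_{\Delta/k}$ is within total variation distance $1/4$ of a Gaussian law with standard deviation at least $C_0s\sqrt{\kappa_4}$, then $\varrho_1\le C(3/4)^k$.
\item[(iv)] $\displaystyle\sup_{|t|\ge2T}|\hat P(t)|\le\varrho_1\le C\Big(\int_{|t|\ge T}|\hat P_0(t)|^2\log\frac{e}{|\hat P_0(t)|}\,dt\Big)^{1/2}$.
\end{enumerate}
\end{proposition}

Since $1\wedge\varrho_n\le\sqrt{n\varrho_1}$, the term $\varrho_n$ can be deleted from Theorem \ref{UB}, for all $n$ at once, as soon as $\varrho_1\le C\kappa_4^2$. In case (ii), the inequality $e^{-x}\le x^{-2}$ gives the following bound.

\begin{corollary}\label{explicit}
If $W>0$, then $D_n(m,v)\le CW^{-2}\sqrt n\,(\theta+|\kappa_3|+\kappa_4)+CJ_n$.
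\end{corollary}

\subsubsection{Comments}

\paragraph{The three terms.} Jumps smaller than $s$ contribute through two cumulants and through the roughness. Larger jumps act like a sparse contamination of a Gaussian sample. The first term of $J_n$ corresponds to contaminated observations that exceed the typical Gaussian maximum $z_n$. The second corresponds to the $\chi^2$-distance below that level.

For example, let $\Sigma=\Delta=1$ and $\nu=\lambda\delta_x$, with $x\ge2$ and $\lambda\le1/2$. Then $s=1$ and $\kappa_3=\kappa_4=\varrho_n=0$, while
\[J_n=n\lambda\Phi(x-z_n)+\sqrt n\,\lambda e^{x^2/2}\,\Phi(z_n-2x)^{1/2}.\]
For $x\le z_n/2$ this exceeds the untruncated cumulant term $\sqrt n\lambda x^4$ by a factor at least $ce^{x^2/2}/x^4$. In view of Theorem \ref{LB} below, a bound by two cumulants with a universal constant cannot extend to $\eps/s\to\infty$.

\paragraph{When the roughness is negligible.} The assumption on the characteristic function is verified in \cite{CDM} for two classes: processes with $\Sigma\gtrsim\sigma(\eps)$, and Lévy densities lying between two multiples of $|x|^{-1-\beta}$. In both, $W$ is bounded below, so Corollary \ref{explicit} applies with no condition on $n$, $\Delta$ or $\eps$. By (i), it is in fact enough that $V\ge C\kappa_4\log(e/\kappa_4)$. Part (iv) also applies to singular Lévy measures, and it involves no derivative.

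Part (iii) gives a dichotomy for every Lévy process with $s,\kappa_4>0$. Let $k=\lceil C\log(e/\kappa_4)\rceil$. Either $\varrho_1\le C\kappa_4^2$ and the roughness can be deleted, or the single increment $X_{\Delta/k}$ is already at distance more than $1/4$ from every $\No(m,s^2/k)$. Indeed, $s/\sqrt k\ge C_0s\sqrt{\kappa_4}$ when $\kappa_4\le c$, and the first alternative is automatic when $\kappa_4>c$.

\paragraph{Relation to other works.} The cumulant term, and the idea of truncating at a level defined through the truncated variance, come from \cite{CDM}. The two mechanisms behind $J_n$ are those found in sparse mixture detection by Ingster \cite{Ing} and Donoho and Jin \cite{DJ}; see also \cite{CW}. For Edgeworth expansions of i.i.d.\ sums in total variation and in entropy, see \cite{BC,BCG}.

The distance between arbitrary product measures was recently characterized up to constants by Avital, Kontorovich, Vershynin and Zou \cite{AKVZ}, and for Bernoulli products by Smirnov \cite{Smi}; see also \cite{Kon}. Lemma \ref{lem:tensor} is an i.i.d.\ version of that fact, stated with a norm so that errors can be added. We prove it for completeness and do not claim it as new.

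\subsection{Lower bound}

\begin{theorem}\label{LB}
Let $X$ be any Lévy process, and let $\Delta>0$, $n\ge1$, $m\in\R$ and $v>0$. If $s>0$, then
\[D_n(m,v)\ge1-e^{-c(r_n\wedge n)}.\]
If $s=0$, then $D_n(m,v)\ge1-e^{-cn}$.
\end{theorem}

\begin{corollary}\label{two}
If $s>0$, then $D_n(m,v)\asymp1\wedge r_n$. Let $n\to\infty$, with $X,\Delta,m,v$ depending on $n$ in any way such that $s>0$. Then $D_n(m,v)\to0$ if and only if $r_n\to0$, and $D_n(m,v)\to1$ if and only if $r_n\to\infty$.
\end{corollary}

Thus $\No(\Delta b(s),s^2)$ is always a best Gaussian approximation, up to a constant factor. Main Result \ref{main1} follows from these statements and Corollary \ref{explicit} with $W=1$.

\subsubsection{Comments}

\paragraph{The roughness cannot be omitted.} We do not have a closed formula for $\varrho_n$ in terms of a general $\nu$. No such formula can depend only on the mass of $\nu$ at each scale. To see this, let $\Sigma=0$ and $\Delta\ge2$, and compare
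\[\nu=\sum_{j\ge0}\delta_{2^{-j}}\qquad\text{with}\qquad\nu'(dx)=\frac{\1_{(0,1]}(x)}{x\log2}\,dx .\]
They give the same mass to every interval $(2^{-j-1},2^{-j}]$. For $\nu'$, the distance to the closest Gaussian sample is $\asymp1\wedge\sqrt{n/\Delta}$. For $\nu$, the modulus of the characteristic function of $X_\Delta$ takes the same positive value at all the points $2\pi2^k$, $k\ge0$. An infinitely divisible law with no Gaussian part and an infinite discrete Lévy measure is either absolutely continuous or singular \cite[Section 27]{Sato}. So $X_\Delta$ is singular, and the distance is $1$ for all $n$ and $\Delta$.

\paragraph{The logarithm in the regularity condition.} Let $\Delta=1$, $b=0$ and, for small $h>0$,
\[\Sigma^2=\frac{h^2\log(1/h)}{2\pi^2},\qquad\nu=\frac{1-\Sigma^2}{2h^2}(\delta_h+\delta_{-h}).\]
Then $s=1$, $\kappa_3=0$, $\kappa_4\sim h^2$ and $\hat P(2\pi/h)=h$. By Proposition \ref{rough}(iv), $\varrho_n\ge\sqrt n\,h$, which is much larger than $\sqrt n\,\kappa_4$. Hence the condition $V\ge C\kappa_4\log(e/\kappa_4)$ is sharp up to the constant.

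\paragraph{The remainder in \eqref{cdm}.} Being two-sided, Corollary \ref{two} implies every valid upper bound, up to a constant. The last example shows, however, that the remainder $1/n$ in \eqref{cdm} is too small under the assumptions stated in \cite{CDM}. Take $h=1/n$ and $\eps=2h$. The distance is at least $cn^{-1/2}$, whereas the right-hand side of \eqref{cdm} is $O(1/n)$.

The assumptions on $\eps$ and $\nu(\R)$ clearly hold for large $n$. For the remaining one, $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$ gives
\[|\hat P(2\pi j/h+u)|\le(C/n)^{j^2}e^{-cu^2},\qquad j\ge0,\ |u|\le\pi/h,\]
so that $\int_{\log n}^\infty|\hat P|^2\le Cn^{-2}$. Moreover $|\hat P(t+iy)|\le e^{0.6y^2}|\hat P(t)|$ for $|y|\le n$. Cauchy's formula on circles of radius $\sqrt k$ then yields $\int_{2\log n}^\infty|\hat P^{(k)}|^2\le C2^kk!\,n^{-2}$ for $k\le401\log n$, which is the required bound.

\subsection{Examples}

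Let $\nu(dx)=(c_+\1_{0<x\le\eps}+c_-\1_{-\eps\le x<0})|x|^{-1-\beta}dx$, with $\beta\in(0,2)$, $c_\pm\ge0$ and $c_++c_-=1$. This density is unimodal. Write $D_n^*=\inf_{m,v}D_n(m,v)$.

\subsubsection{Small jumps of a stable process}

Let $\Sigma=0$ and $\gamma=\eps^\beta/\Delta$. If $\gamma\le1/(2-\beta)$, then $\eps\le s$ and
\[\kappa_3=(c_+-c_-)\frac{(2-\beta)^{3/2}}{3-\beta}\sqrt\gamma,\qquad\kappa_4=\frac{(2-\beta)^2}{4-\beta}\,\gamma .\]
Otherwise $\kappa_4=(2-\beta)/(4-\beta)$. Hence, for all $n$, $\Delta$ and $\eps$, the distance $D_n^*$ is of order
\[1\wedge\sqrt n\,\big(|c_+-c_-|\sqrt\gamma+\gamma\big),\]
with constants depending only on $\beta$. If $c_+=c_-$, $n\to\infty$ and $\sqrt n\,\gamma\to\tau<\infty$, Main Result \ref{main2} shows that the distance to the Gaussian sample with the same mean and variance tends to
\[2\Phi\Big(\frac{(2-\beta)^2\,\tau}{4\sqrt6\,(4-\beta)}\Big)-1 .\]

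\subsubsection{Stable jumps and a Brownian motion at high frequency}

Let $\Sigma=1$, $\Delta=1/n$, $\beta<1$ and $\eps=\sqrt{2r\log(n)/n}$, with $r\in(0,1)$. The jumps now reach into the range between the two cut-offs of \cite{CDM}. We have $s\sim n^{-1/2}$ and $\sqrt n(|\kappa_3|+\kappa_4)=O(n^{(\beta-1)/2})\to0$.

The measure $\bar\nu_>$ lives on $|x|\le\eps/s\sim\sqrt{2r\log n}$. Its total mass, and the mass of $\{|x|\ge\eps/s-1\}$, are both $n^{\beta/2-1+o(1)}$. In units of $\sqrt{2\log n}$, the two integrands in \eqref{defJ} are $n^{-(1-|x|)^2+o(1)}$ and $n^{2|xy|-(|x|+|y|-1)_+^2+o(1)}$. Both exponents increase with $|x|$ and $|y|$ on $[0,1]$. Therefore
\[
J_n=n^{r-(1-\beta)/2+o(1)}\quad\text{if }r\le\tfrac14,\qquad J_n=n^{\beta/2-(1-\sqrt r)^2+o(1)}\quad\text{if }r\ge\tfrac14 .
\]
It follows that $D_n^*\to0$ for $r<r^*(\beta)$ and $D_n^*\to1$ for $r>r^*(\beta)$, where
\[
r^*(\beta)=\begin{cases}(1-\beta)/2,&1/2\le\beta<1,\\ \big(1-\sqrt{\beta/2}\big)^2,&0<\beta\le1/2.\end{cases}
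\]
This is the boundary of \cite{Ing,DJ} at sparsity exponent $1-\beta/2$.

\section{Total variation distance between Lévy processes}\label{sec:TV}

The exact constant is a special case of a comparison between two processes $X^1$ and $X^2$. An additional index $j$ refers to $X^j$. Only the cumulants of the increments enter the limit, regardless of how the variance is split between diffusion and jumps.

\begin{theorem}\label{profile}
For $j=1,2$, suppose that $s_j>0$ and that $\nu_j$ is supported in $[-s_j,s_j]$. Let $c_{k,j}$ be the $k$th cumulant of $X^j_\Delta$, and put
\[
\I=\sum_{k\ge1}\frac{(c_{k,1}-c_{k,2})^2}{k!\,s_1^{2k}},\qquad\omega=\frac{|c_{1,1}-c_{1,2}|+|s_1-s_2|}{s_1}+\sum_{j=1}^2(|\kappa_{3,j}|+\kappa_{4,j}).
\]
Then, for all $n\ge1$,
\[
\Big|\,\big\|(X^1_\Delta)^{\otimes n}-(X^2_\Delta)^{\otimes n}\big\|_{TV}-\big(2\Phi(\tfrac12\sqrt{n\I})-1\big)\Big|\le C\omega(1+n\omega^2)+n(\varrho_{1,1}+\varrho_{1,2}).
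\]
\end{theorem}

To deduce Main Result \ref{main2}, take $X^1=X$ and let $X^2$ be the Brownian motion with the same mean and variance. Then $\omega\le C\sqrt\I$. Also $W\ge1/2$, so $\varrho_1\le C\kappa_4^3$ by Proposition \ref{rough}(ii). The first assertion of Main Result \ref{main2} follows from Corollaries \ref{explicit} and \ref{two}.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

The following four lemmas are proved in Appendix \ref{appA}.

\begin{lemma}\label{lem:exp}
Let $A\ge1$, $0\le\omega\le A$ and $T\in[\frac12,\infty]$, with $T^{-2}\le A\omega$. Let $w:\R\to\mathbb C$ be a $C^1$ function such that $|w(t)|+|w'(t)|\le A\omega(1+t^4)$ for all $t$, and $\re w(t)\le t^2/3$ for $|t|\le2T$. Then, for $k=2,3$,
\[e^{-t^2/2}\Big(\chi(t/T)e^{w(t)}-\sum_{j<k}\frac{w(t)^j}{j!}\Big)\]
is the Fourier transform of a function whose $L^1(\R)$ norm is at most $C_A\omega^k$.
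\end{lemma}

\begin{lemma}\label{lem:J}
Let $\nu^*$ be the image of $\bar\nu_>$ under $x\mapsto|x|$. Then
\[\sqrt n\,\lambda\le\|\nu^**G\|_{[n]}\le J_n\le3\|\nu^**G\|_{[n]}\qquad\text{and}\qquad J_n\asymp\|\bar\nu_>*G\|_{[n]} .\]
\end{lemma}

\begin{lemma}\label{lem:rigid}
There is a universal $c_0>0$ such that, if $D_1(m,v)\le c_0$, then $s>0$ and
\[\theta+|\kappa_3|+\kappa_4+\lambda\le CD_1(m,v).\]
\end{lemma}

\begin{lemma}\label{lem:smooth}
If $T\ge n^{1/4}$, then $\|S*K_T\|_{[n]}\le C\|S\|_{[n]}$ for every finite signed measure $S$.
\end{lemma}

Both bounds rely on one decomposition. Let $s>0$, $\omega=|\kappa_3|+\kappa_4+\lambda$ and $R=P-P*K_T$. By \eqref{norm1}, $\hat P_0(t)=e^{-t^2/2+w(t)}$, where
\[
w(t)=\int_{|x|\le1}\Big(e^{itx}-1-itx+\frac{t^2x^2}2\Big)\bar\nu(dx)=\sum_{k\ge3}\kappa_k\frac{(it)^k}{k!}.
\]
Taylor's formula under the integral gives
\begin{equation}\label{wb}
|w(t)|+|w'(t)|\le(|\kappa_3|+\kappa_4)(1+t^4),\qquad\re w(t)\le\frac{\kappa_4t^4}{24}.
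\end{equation}
In particular $\re w(t)\le t^2/6$ for $|t|\le2T$.

Let $H_k$ be the monic Hermite polynomials. They are orthogonal in $L^2(G)$, with $\|H_k\|_2^2=k!$ and $\widehat{H_kG}(t)=(it)^ke^{-t^2/2}$. So $w(t)e^{-t^2/2}$ is the Fourier transform of $pG$, where $p=\sum_{k\ge3}\kappa_kH_k/k!$. Since $|\kappa_k|\le\kappa_4$ for $k\ge4$, we have $\|p\|_2\le\omega$.

Suppose that $\omega\le1$. Lemma \ref{lem:exp} with $k=2$ and the exponential series give
\[P_0*K_T=G+pG+F_0,\qquad\Pi=\delta_0+(\bar\nu_>-\lambda\delta_0)+F_1,\qquad\|F_0\|+\|F_1\|\le C\omega^2 .\]
Convolving these two identities, we get
\[P-G=R+\bar\nu_>*G+(p-\lambda)G+F,\qquad\|F\|\le C\omega^2 .\]
By Lemma \ref{lem:norm}(a), it follows that
\begin{equation}\label{key}
\big\|P-G-R-\bar\nu_>*G\big\|_{[n]}\le2\sqrt n\,\omega+Cn\omega^2\le C\sqrt n\,\omega\qquad\text{whenever }\sqrt n\,\omega\le1 .
\end{equation}
Finally, a change of variables and \eqref{gauss} give
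\begin{equation}\label{shift}
\big|D_n(m,v)-\|P^{\otimes n}-G^{\otimes n}\|_{TV}\big|\le\sqrt n\,\theta .
\end{equation}

\subsection{Proof of Theorem \ref{UB}}

We may assume that $r_n\le1$. By Lemma \ref{lem:J}, $\sqrt n\,\omega\le r_n\le1$. Then \eqref{key} and Lemma \ref{lem:J} yield
\[\|P-G\|_{[n]}\le\varrho_n+CJ_n+C\sqrt n\,\omega\le Cr_n .\]
Lemma \ref{lem:tensor} and \eqref{shift} complete the proof.\qed

\subsection{Proof of Theorem \ref{LB} and Corollary \ref{two}}

Write $D_n=D_n(m,v)$ and assume first that $s>0$.

\paragraph{Step 1: $D_n\ge c(1\wedge r_n)$.} We may suppose that $D_n$ is smaller than a suitable universal constant. Lemmas \ref{lem:tensor} and \ref{lem:norm}(b), applied with $\No(m,v^2)$ as reference measure, give $\sqrt n\,D_1\le CD_n$. By Lemma \ref{lem:rigid},
\begin{equation}\label{s1}
\sqrt n\,(\theta+\omega)\le CD_n\le1 .
\end{equation}
Then \eqref{shift} and Lemma \ref{lem:tensor} give $\|P-G\|_{[n]}\le CD_n$.

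It remains to exclude cancellation between $R$ and $\bar\nu_>*G$ in \eqref{key}. Write
\[R=(P-G)-(P-G)*K_T+(G-G*K_T).\]
By \eqref{s1}, $T\ge n^{1/4}$, so Lemma \ref{lem:smooth} applies to the second term. Lemma \ref{lem:exp} with $w=0$ gives $\|G-G*K_T\|\le C\omega^2$. Hence
\[\varrho_n\le C\|P-G\|_{[n]}+Cn\omega^2\le CD_n .\]
Now \eqref{key} gives $\|\bar\nu_>*G\|_{[n]}\le CD_n$, and so $J_n\le CD_n$ by Lemma \ref{lem:J}. Altogether $r_n\le CD_n$.

\paragraph{Step 2: the exponential form.} By Lemmas \ref{lem:norm}(b) and \ref{lem:J},
\begin{equation}\label{growth}
\tfrac13\sqrt{n/l}\;r_l\le r_n\le3(n/l)\,r_l,\qquad1\le l\le n .
\end{equation}
If $r_n\le1$, Step 1 already proves the theorem. Otherwise let $l\le n$ be the least integer with $r_l\ge1$, so that $D_l\ge c$. Let $\alpha$ be the Hellinger affinity between the law of $X_\Delta$ and $\No(m,v^2)$. By \eqref{hell}, $\alpha^{2l}\le1-c^2$ and $1-D_n\le\alpha^n\le e^{-c^2n/(2l)}$. If $l=1$ we are done. If $l\ge2$, then \eqref{growth} gives $r_n\le3nr_{l-1}/(l-1)\le6n/l$, and we are done again.

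When $s=0$, Lemma \ref{lem:rigid} gives $D_1>c_0$, and the same argument applies with $l=1$. This proves Theorem \ref{LB}.

\paragraph{Step 3: the corollary.} Everything follows from Theorems \ref{UB} and \ref{LB}, except that $D_n\to1$ forces $r_n\to\infty$. Suppose that $r_n$ is bounded along a subsequence, and take $l=\lceil n/N\rceil$ for a large constant $N$. By \eqref{growth} and Theorem \ref{UB}, $D_l\le1/2$ for large $n$ in the subsequence. By \eqref{hell}, $\alpha^l\ge1/2$. Hence $\alpha^n\ge2^{-N}$ and $D_n\le\sqrt{1-4^{-N}}$.\qed

\subsection{Proof of Proposition \ref{rough}}

Let $\A(\mu)$ be the infimum of $\|\mu-F\|$ over finite signed measures $F$ such that $\hat F=0$ outside $[-T,T]$. These measures form an ideal under convolution, and each satisfies $F*K_T=F$. Hence
\[\A(\mu*\mu')\le\A(\mu)\A(\mu'),\qquad\A(\mu)\le\|\mu\|,\qquad\varrho_1\le(1+\|K\|)\A(P).\]
If $P_{1/k}$ denotes the $k$th convolution root of $P$, it follows that
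\begin{equation}\label{submult}
\varrho_1\le C\A(P_{1/k})^k .
\end{equation}
A log-concave density $q$ with variance $S$ is unimodal and bounded by $S^{-1/2}$ \cite[Lemma 5.5]{LV}. Thus $\|q-q(\cdot-x)\|\le2|x|S^{-1/2}$, and
\begin{equation}\label{lc}
\A(q)\le\|q-q*K_{T/2}\|\le\frac C{T\sqrt S}.
\end{equation}

\paragraph{Proof of (i).} By monotone convergence we may take $\pi$ finite. Put $M=V/\kappa_4=VT^2$. The law $P_{1/k}$ has a convolution factor $\mu$, namely the law of an $\No(0,a^2/k)$ variable plus independent uniform variables on the points $I_i$ of a Poisson process of intervals with intensity $\pi/k$. Set
\[Y=T^2a^2/k+\sum_i(T^2|I_i|^2\wedge1).\]
Then $\E Y=M/k$ and $\operatorname{Var}Y\le M/k$. Given the intervals, the sum has a log-concave law with variance at least $Y/(12T^2)$. By \eqref{lc} and Chebyshev's inequality,
\[
\A(P_{1/k})\le\|\mu-\mu*K_{T/2}\|\le C\,\PP\Big(Y<\frac M{2k}\Big)+C\sqrt{\frac kM}\le\frac{Ck}M+C\sqrt{\frac kM}.
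\]
This is at most $1/2$ if $M/k\ge C_1$, for a universal $C_1$. If $M\ge C_1$, apply \eqref{submult} with $k=\lfloor M/C_1\rfloor$. If $M<C_1$, use $\varrho_1\le1+\|K\|$.

\paragraph{Proof of (ii).} Assume $W>0$. The rescaled version of $f\1_{[-s,s]}$ is unimodal. It therefore equals $\int U_I\,\pi(dI)$, where $\pi$ is carried by intervals with one endpoint at $0$. Its second and fourth moments give
\[\int|I|^2\,\pi(dI)=3(W-a^2),\qquad\int|I|^4\,\pi(dI)\le5\kappa_4 .\]
Let $L=5/(2W)\ge1$. The inequality $x\wedge y\ge x-x^2/(4y)$ yields
\[
LV\ge a^2+\int(|I|^2\wedge L\kappa_4)\,\pi(dI)\ge a^2+3(W-a^2)-\frac5{4L}\ge\frac W2 .
\]
So $V\ge W^2/5$, and (i) applies.

\paragraph{Proof of (iii).} After rescaling, the Gaussian law has standard deviation at least $C_0/T$. By \eqref{lc}, $\A(P_{1/k})\le\frac12+C/C_0\le\frac34$ if $C_0$ is large enough. Now use \eqref{submult}.

\paragraph{Proof of (iv).} The lower bound holds because $\hat R(t)=\hat P(t)$ for $|t|\ge2T$. For the upper bound, write $\hat P_0=e^{\psi}$. Then $\psi'(t)=-a^2t+i\int_{|x|\le1}x(e^{itx}-1)\bar\nu(dx)$. By the Cauchy--Schwarz inequality and \eqref{norm1},
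\[|\psi'(t)|^2\le a^2t^2+\int_{|x|\le1}|e^{itx}-1|^2\,\bar\nu(dx)=2\log\frac1{|\hat P_0(t)|}.\]
Since $\varrho_1\le\|P_0-P_0*K_T\|$, it suffices to apply \eqref{carlson} below to $(1-\chi(t/T))\hat P_0(t)$.\qed

\subsection{Proof of Theorem \ref{profile}}

We may assume that $\omega$ is smaller than a suitable universal constant. Let $P_j$ be the law of $(X^j_\Delta-c_{1,1})/s_1$. Then $\hat P_j(t)=e^{-t^2/2+w_j(t)}$, where
\[
w_j(t)=\sum_{k\ge1}\gamma_{k,j}\frac{(it)^k}{k!},\qquad|\gamma_{k,j}|\le C\omega2^k,\qquad\gamma_{k,1}-\gamma_{k,2}=\frac{c_{k,1}-c_{k,2}}{s_1^k}.
\]

\paragraph{Step 1: expansion.} Put $v_j=s_j/s_1$. By \eqref{wb}, $|w_j(t)|+|w_j'(t)|\le C\omega(1+t^4)$. For $|t|\le2T_j/v_j$, also
\[\re w_j(t)\le(1-v_j^2)t^2/2+v_j^2t^2/6\le t^2/3.\]
Lemma \ref{lem:exp} with $k=3$ and $T=T_j/v_j$ therefore gives
\[\|P_j-(1+p_j+\tilde p_j)G\|\le C\omega^3+\varrho_{1,j},\]
where $p_jG$ and $\tilde p_jG$ have Fourier transforms $w_je^{-t^2/2}$ and $\frac12w_j^2e^{-t^2/2}$.

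Here $p_j=\sum_{k\ge1}\gamma_{k,j}H_k/k!$, and $\tilde p_j$ is a series of the same form with coefficients at most $C\omega^24^k$ in absolute value. Both have mean zero under $G$. Hypercontractivity \cite[Chapter 5]{Jan} states that $\|H_k\|_q\le(q-1)^{k/2}\sqrt{k!}$ for $q\ge2$. Thus $\|p_j\|_{12}\le C\omega$ and $\|\tilde p_j\|_{12}\le C\omega^2$.

Let $p=p_1-p_2$ and $e_k=|\gamma_{k,1}-\gamma_{k,2}|/\sqrt{k!}$. Then $\|p\|_2^2=\sum e_k^2=\I$. The Cauchy--Schwarz and Hölder inequalities give
\begin{equation}\label{third}
\|p\|_3\le\sum2^{k/2}e_k\le\Big(\sum4^ke_k^2\Big)^{1/2}\le\I^{1/3}\Big(\sum64^ke_k^2\Big)^{1/6}\le C(\I\omega)^{1/3}.
\end{equation}

\paragraph{Step 2: truncation.} Put $y_j=p_j+\tilde p_j$. Then $\|y_j\1_{|y_j|>1/4}\|_4\le16\|y_j\|_{12}^3\le C\omega^3$. Let $f_j$ be $y_j\1_{|y_j|\le1/4}$ minus its mean under $G$, and let $Q_j=(1+f_j)G$. This is a probability measure, and
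\[|f_j|\le\tfrac12,\qquad\|f_j\|_4\le C\omega,\qquad\|f_j-p_j\|_4\le C\omega^2,\qquad\|P_j-Q_j\|\le C\omega^3+\varrho_{1,j}.\]
Replacing $P_j$ by $Q_j$ changes the distance between the $n$-samples by at most $Cn\omega^3+n(\varrho_{1,1}+\varrho_{1,2})$.

\paragraph{Step 3: the likelihood ratio.} Let $\zeta=(f_1-f_2)/(1+f_2)$ and $\Lambda=\log(dQ_1/dQ_2)=\log(1+\zeta)$. From now on, expectations are taken under $Q_2$, which lies between $G/2$ and $3G/2$. Since $|\Lambda-(f_1-f_2)|\le f_1^2+f_2^2$, we have $\|\Lambda-p\|_2\le C\omega^2$. Also $1+\zeta\in[\frac13,3]$ and $\E\zeta=0$, so
\[\E\Lambda=-\tfrac12\E\zeta^2+O(\E|\zeta|^3)=-\I/2+O(\omega^3).\]
The variance $\tau^2$ of $p$ under $Q_2$ is at least $\I/2$, and
\[|\tau^2-\I|\le\|p\|_2\|p\|_4\|f_2\|_4+\I\|f_2\|_2^2\le C\sqrt\I\,\omega^2.\]
Hence $|\tau-\sqrt\I|\le C\omega^2$.

Let $d_W$ be the Wasserstein distance of order one. A sum of $n$ centered i.i.d.\ variables $Y_i$ with variance $\tau^2>0$ is within $d_W$-distance $\E|Y_1|^3/\tau^2$ of $\No(0,n\tau^2)$ \cite{Gol}. Let $\xi_1,\dots,\xi_n$ be i.i.d.\ with law $Q_2$, and take $Y_i=p(\xi_i)-\E p$. By \eqref{third}, the bound is at most $C\omega$. (If $\I=0$, the sum vanishes.) The centered sum of the variables $(\Lambda-p)(\xi_i)$ has $L^1$ norm at most $C\sqrt n\,\omega^2$. Therefore
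\[d_W\Big(\sum_{i\le n}\Lambda(\xi_i),\ \No(-n\I/2,n\I)\Big)\le C(\omega+\sqrt n\,\omega^2+n\omega^3)\le C\omega(1+n\omega^2).\]
Finally, $\|Q_1^{\otimes n}-Q_2^{\otimes n}\|_{TV}=\E\big(1-e^{\sum\Lambda(\xi_i)}\big)_+$. The function $x\mapsto(1-e^x)_+$ is $1$-Lipschitz, and its mean under $\No(-n\I/2,n\I)$ is $2\Phi(\frac12\sqrt{n\I})-1$.\qed

\appendix

\section{Technical results}\label{appA}

\subsection{Proof of Lemma \ref{lem:exp}}

By the Cauchy--Schwarz inequality with weight $1+x^2$ and Plancherel's theorem, any function $\hat F$ in the Sobolev space $H^1(\R)$ is the Fourier transform of an integrable $F$ with
\begin{equation}\label{carlson}
\|F\|^2\le C\int\big(|\hat F|^2+|\hat F'|^2\big)\,dt .
\end{equation}
Let $E_k(z)=e^z-\sum_{j<k}z^j/j!$. Then $E_k'=E_{k-1}$ and $|E_k(z)|\le|z|^ke^{(\re z)_+}$. The function in the statement equals
\[\chi(t/T)e^{-t^2/2}E_k(w(t))-\big(1-\chi(t/T)\big)e^{-t^2/2}\sum_{j<k}\frac{w(t)^j}{j!}.\]
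The first term and its derivative are bounded by $C_A\omega^k(1+|t|)^{4k+1}e^{-t^2/6}$. The second term and its derivative vanish for $|t|\le T$. For $|t|>T$ they are bounded by
\[C_A(1+|t|)^{4k}e^{-t^2/2}\le C_AT^{-2k}e^{-t^2/4}\le C_A\omega^ke^{-t^2/4}.\]
Now apply \eqref{carlson}.\qed

\subsection{Proof of Lemma \ref{lem:J}}

The norm $\|\cdot\|_{[n]}$ is invariant under reflection and monotone on positive measures. Let $\nu_\pm$ be the restrictions of $\bar\nu_>$ to the two half-lines, and let $M=\max_\pm\|\nu_\pm*G\|_{[n]}$. Both $\|\bar\nu_>*G\|_{[n]}$ and $N:=\|\nu^**G\|_{[n]}$ lie in $[M,2M]$. Testing with $g=n^{-1/2}$ gives $N\ge\sqrt n\,\lambda$.

It remains to compare $N$ with $J_n$. This is an instance of Holmstedt's formula \cite{Hol}, and we give the short argument. The density of $\nu^**G$ with respect to $G$ is the nondecreasing function $h(y)=\int e^{xy-x^2/2}\nu^*(dx)$. Completing squares shows that $J_n=A+B$, where
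\[A=n\int_{z_n}^\infty h\,dG,\qquad B=\Big(n\int_{-\infty}^{z_n}h^2\,dG\Big)^{1/2}.\]
Lemma \ref{lem:norm}(a) gives $N\le A+B$. The function $\1_{(z_n,\infty)}$ is admissible, so $A\le N$. By monotonicity, $h(z_n)\le2A$. If $B>2A$, then $h\1_{(-\infty,z_n]}/B$ is admissible, which gives $B\le N$. Otherwise $B\le2N$. In both cases $J_n\le3N$.\qed

\subsection{Proof of Lemma \ref{lem:rigid}}

The statement is invariant under affine changes of the increment and under linear changes of time. So take $m=0$ and $v=\Delta=1$. Put $\eta=D_1(0,1)$ and write $\E e^{itX_1}=e^{\psi(t)}$, with $\psi$ the Lévy--Khintchine exponent. For $|t|\le2$ we have $|e^{\psi(t)+t^2/2}-1|\le2e^2\eta$. Since $\psi$ is continuous and $\psi(0)=0$, for small $c_0$ this implies
\begin{equation}\label{psi}
|\psi(t)+t^2/2|\le C\eta,\qquad|t|\le2 .
\end{equation}
The Gaussian part cancels in the identity
\[\re\psi(2t)-4\re\psi(t)=2\int(1-\cos tx)^2\,\nu(dx).\]
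Integrate it over $t\in[0,1]$. As $\int_0^1(1-\cos tx)^2dt\ge c(x^4\wedge1)$, we obtain $\int(x^4\wedge1)\,\nu(dx)\le C\eta$.

Let $u\in[\frac12,2]$ and $\mu_k(u)=\int_{|x|\le u}x^k\nu(dx)$. For $|t|\le2$,
\[
\Big|\psi(t)-itb(u)+\frac{t^2}2\big(\Sigma^2+\sigma^2(u)\big)+\frac{it^3}6\mu_3(u)\Big|\le\frac{t^4}{24}\mu_4(u)+2\nu(|x|>u)\le C\eta .
\]
Compare this with \eqref{psi} at $t=1$ and $t=2$, separating real and imaginary parts. We get
\begin{equation}\label{all}
|b(u)|+|\Sigma^2+\sigma^2(u)-1|+|\mu_3(u)|+\mu_4(u)+\nu(|x|>u)\le C\eta .
\end{equation}
For small $c_0$, the case $u=\frac12$ shows that $s\ge\frac12$. For $u\ge2$ we have $\Sigma^2+\sigma^2(u)\le1+C\eta+C\eta u^2<u^2$, so $s\le2$. Apply \eqref{all} with $u=s$, and recall that $s^2=\Sigma^2+\sigma^2(s)$.\qed

\subsection{Proof of Lemma \ref{lem:smooth}}

Assume $T<\infty$ and let $g$ be admissible. Then $\int g\,d(S*K_T)=\int\tilde g\,dS$, where $\tilde g(y)=\int g(y+x)K_T(x)dx$. It suffices to show that $\tilde g/C$ is admissible. Clearly $|\tilde g|\le\|K\|$.

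Put $\ell=\sqrt{2\log(en)}$. For $|x|\le1/\ell$, split the following integral at $|y|=\ell+1$:
\[\|g(\cdot+x)\|_2^2=\int g(y)^2e^{xy-x^2/2}\,G(dy)\le\frac{e^2}n+2\Phi(-\ell)\le\frac Cn .\]
For the other values of $x$, use $\|g(\cdot+x)\|_2\le1$ and the rapid decay of $K$:
\[\int_{|x|>1/\ell}|K_T(x)|\,dx\le C(\ell/T)^4\le C\ell^4/n\le Cn^{-1/2}.\]
Minkowski's inequality now gives $\|\tilde g\|_2\le Cn^{-1/2}$.\qed

\section{Some bounds for product measures}\label{appB}

Let $\alpha=\int\sqrt{dP\,dQ}$ be the Hellinger affinity of two probability measures. Le Cam's inequalities \cite[Section 2.4]{Tsy} state that
\begin{equation}\label{hell}
1-\alpha^n\le\|P^{\otimes n}-Q^{\otimes n}\|_{TV}\le\sqrt{1-\alpha^{2n}}\le\sqrt{2n(1-\alpha)}.
\end{equation}
For $\No(0,1)$ and $\No(m,v^2)$ we have $\alpha^2=\frac{2v}{1+v^2}e^{-m^2/(2+2v^2)}\ge1-(v-1)^2-m^2$. Hence
\begin{equation}\label{gauss}
\|\No(0,1)^{\otimes n}-\No(m,v^2)^{\otimes n}\|_{TV}\le\sqrt n\,(|m|+|v-1|).
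\end{equation}
In the next two lemmas, the reference measure $G$ in $\|\cdot\|_{[n]}$ and $\|\cdot\|_2$ may be any probability measure.

\begin{lemma}\label{lem:norm}
Let $R$ be a finite signed measure.
\begin{enumerate}
\item[(a)] $\|R\|_{[n]}=\min\{n\|R-pG\|+\sqrt n\,\|p\|_2:\ p\in L^2(G)\}$.
\item[(b)] $\|R\|_{[1]}=\|R\|$, and $\sqrt{n/l}\,\|R\|_{[l]}\le\|R\|_{[n]}\le(n/l)\|R\|_{[l]}$ for $1\le l\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inequality $\le$ follows from the Cauchy--Schwarz inequality. For the converse, write $R=rG+R_s$ with $R_s$ singular. On a $G$-null set carrying $R_s$, let $g$ be the sign of $R_s$.

If $G(r\ne0)\le1/n$, take $g=\operatorname{sign}r$ elsewhere and $p=0$. Otherwise choose $\tau>0$ so that $g=\operatorname{sign}(r)\min(1,|r|/\tau)$ has $\|g\|_2^2=1/n$, and take $p=\tau g$. In both cases $g$ is admissible and $n\int g\,dR=n\|R-pG\|+\sqrt n\|p\|_2$.

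(b) The first claim is clear. If $g$ is admissible for $l$, then $\sqrt{l/n}\,g$ is admissible for $n$. If $g$ is admissible for $n$, it is admissible for $l$.
\end{proof}

\begin{lemma}\label{lem:tensor}
For every probability measure $P$,
\[\frac18\wedge\frac{\|P-G\|_{[n]}}{8\pi}\le\|P^{\otimes n}-G^{\otimes n}\|_{TV}\le2\|P-G\|_{[n]} .\]
\end{lemma}

\begin{proof}
For the upper bound, let $p$ attain the minimum in Lemma \ref{lem:norm}(a) for $R=P-G$, and put $\eta=\|P-(1+p)G\|$. We may assume $\eta\le1/2$. Since $P\ge0$, we also have $\|P-(1+p)_+G\|\le\eta$. The mass $Z$ of $(1+p)_+G$ thus satisfies $|Z-1|\le\eta$.

Let $q=(1+p)_+/Z$ and $Q=qG$. Then $\|P^{\otimes n}-Q^{\otimes n}\|_{TV}\le n\|P-Q\|_{TV}\le n\eta$. Moreover,
\[\int(\sqrt q-1)^2dG\le\int(q-1)^2dG=\frac{\operatorname{Var}_G\big((1+p)_+\big)}{Z^2}\le4\|p\|_2^2 .\]
By \eqref{hell}, $\|Q^{\otimes n}-G^{\otimes n}\|_{TV}\le2\sqrt n\|p\|_2$. The upper bound follows.

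For the lower bound, suppose that $d:=\|P^{\otimes n}-G^{\otimes n}\|_{TV}\le1/8$. Let $g$ be admissible and let $f=\arcsin(2g/\pi)$, so that $|f|\le|g|$. For $t\in[0,1]$ put $\phi_P(t)=\int e^{itf}dP$ and $\phi_G(t)=\int e^{itf}dG$. Then $\re\phi_G\ge1-\frac1{2n}$, so $|\phi_G|^n\ge\frac12$. Also $|\phi_P^n-\phi_G^n|\le2d$.

Thus $\zeta=\phi_P/\phi_G$ satisfies $|\zeta^n-1|\le4d\le\frac12$. As $\zeta$ is continuous and $\zeta(0)=1$, we have $\zeta=\exp(\frac1n\operatorname{Log}\zeta^n)$, with $|\operatorname{Log}\zeta^n|\le8d\le1$. Hence $|\phi_P(1)-\phi_G(1)|\le16d/n$. Taking imaginary parts gives $n\big|\int g\,d(P-G)\big|\le8\pi d$.
\end{proof}

\end{document}
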